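\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[A renewal proof for the Stern--Brocot spectrum]{A renewal proof of the
multifractal formalism for Stern--Brocot intervals and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of the theorem of
Kesseb\"ohmer and Stratmann on the Stern--Brocot pressure and its multifractal
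spectrum, including analyticity and the behaviour at both boundary points. The
proof rests on an exact renewal identity for powers of continued fraction
denominators. This identity makes the pressure the root of one scalar analytic
equation, and it produces typical points of the level sets as concatenations of
independent words. No thermodynamic formalism, spectral theory or hyperbolic
geometry is used.
\end{abstract}

\maketitle

\section{Introduction and statement of result}

In this paper we derive the multifractal analysis of Stern--Brocot intervals
from a renewal identity. For an irrational number
$x=[a_1(x),a_2(x),\ldots]\in(0,1)$ with approximants $p_n(x)/q_n(x)$, consider
the growth rates
\begin{gather*}
\ell_1(x):=\lim_{n\to\infty}\frac{2\log q_n(x)}{\sum_{i=1}^n a_i(x)},\qquad
\ell_2(x):=\lim_{n\to\infty}\frac{\sum_{i=1}^n a_i(x)}{n},\\
\ell_3(x):=\lim_{n\to\infty}\frac{2\log q_n(x)}{n},
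\end{gather*}
and let $\LL_i(s)$ be the set on which $\ell_i$ exists and equals $s$. The
classical theorems of Khintchin and L\'evy (see \cite[Chapter 3]{EW}) say that
\begin{equation}\label{eq:LK}
\ell_2(x)=\infty\quad\text{and}\quad\ell_3(x)=\chi:=\frac{\pi^2}{6\log2}
\quad\text{for Lebesgue almost every }x.
\end{equation}
Thus $\ell_1$ vanishes almost everywhere, and one is led to ask for the
Hausdorff dimensions
\[
\tau(\alpha):=\dim_H(\LL_1(\alpha)),\qquad\alpha\in\R.
\]

The answer involves the partitions $\T_n$ of $[0,1)$ into Stern--Brocot
intervals. One starts with $\T_0:=\{[\frac01,\frac11)\}$ and obtains $\T_{n+1}$
by cutting every interval $[\frac{p}{q},\frac{p'}{q'})$ of $\T_n$ at the mediant
$\frac{p+p'}{q+q'}$. With $|T|$ denoting the length of $T$, the Stern--Brocot
pressure and its Legendre transform are
\[
P(\theta):=\lim_{n\to\infty}\frac1n\log\sum_{T\in\T_n}|T|^\theta,
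\qquad
\widehat P(t):=\sup_{\theta\in\R}\{\theta t-P(\theta)\}.
\]
We shall prove the following result of Kesseb\"ohmer and Stratmann
\cite[Theorem 1.1]{KS}, in which $\gamma:=(1+\sqrt5)/2$.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item On $\R$ the function $P$ is differentiable, convex and non-increasing. It
vanishes on $[1,\infty)$ and is real-analytic on $(-\infty,1)$.
\item To each $\alpha\in[0,2\log\gamma]$ there correspond $\alpha^*\in\R$ and
$\alpha^\sharp\in\R\cup\{\infty\}$ such that
\[
\tau(\alpha)=\dim_H\bigl(\LL_2(\alpha^\sharp)\cap\LL_3(\alpha^*)\bigr)
\quad\text{and}\quad
\alpha\,\tau(\alpha)=-\widehat P(-\alpha).
\]
Here $\alpha\,\alpha^\sharp=\alpha^*$ if $\alpha>0$, and
$(\alpha^\sharp,\alpha^*)=(\infty,\chi)$ if $\alpha=0$. The restriction of
$\tau$ to $[0,2\log\gamma]$ is continuous and strictly decreasing, $\tau$ is
zero off $[0,2\log\gamma)$, and
\[
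\tau(0)=\lim_{\alpha\searrow0}\frac{-\widehat P(-\alpha)}{\alpha}=1,
\qquad
\lim_{\alpha\nearrow2\log\gamma}\tau'(\alpha)=-\infty .
\]
\end{enumerate}
\end{thm}

The idea is as follows. Let $q(w)$ be the denominator of the continued fraction
whose digits form the word $w$. If $q$ were multiplicative under concatenation,
then $P(\theta)$ would be the root of a scalar equation, and the level sets
could be studied with independent digits. It is not multiplicative, but we
construct weights $c_\theta(u)>0$ and a constant $\delta>0$ for which
\[
\delta\,q(w)^{-2\theta}=\sum_{m\ge1}\ \sum_{u_1\cdots u_m=w}
c_\theta(u_1)\cdots c_\theta(u_m),
\]
and this serves equally well. For $\theta<1$ the numbers
$c_\theta(u)e^{-P(\theta)\|u\|}$, where $\|u\|$ is the digit sum of $u$, add up
to $1$. Read as an equation for $P(\theta)$, this gives analyticity. Read as a
probability distribution on words, it gives the lower bound for the dimension.

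Beyond basic analysis and the first properties of continued fractions, we use
only the holomorphic implicit function theorem in two variables, the strong law
of large numbers and the mass distribution principle. The results
\eqref{eq:LK} enter only at the point $\alpha=0$.

The plan of the paper is the following. In Section 2 we express $P$ through the
denominators $q(w)$, and in Section 3 we prove the renewal identity. Section 4
contains the proof of part (1) of the theorem. Part (2) is proved in Section 5,
where we treat in turn the lower bound, the upper bound and the boundary points.

\begin{rem}
The proof in \cite{KS} codes the interval by three shift spaces and compares
their cocycles using hyperbolic geometry. It takes the existence of Gibbs
measures on a countable shift from \cite{MU}, and the analyticity of the induced
pressure from the spectral analysis in \cite{HMU}. It then returns to $P$ by
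means of two variational principles and results of Kac, Abramov and Pinsker.
Propositions \ref{prop:renewal} and \ref{prop:analytic} below take the place of
these steps. We keep from \cite{KS} the observation that $P'(1)=0$ because the
mean digit diverges. The separate theorem of \cite{KS} on the spectrum of
$\ell_3$ alone is neither used nor reproved here. Earlier work on maps with an
indifferent fixed point includes \cite{PS}, \cite{PW} and \cite{Na}. Spectra of
much more general parabolic maps have since been obtained by thermodynamic
methods, for instance in \cite{GR}, \cite{Io}, \cite{JT} and \cite{Ar}.
\end{rem}

\begin{rem}
Our method draws on known ideas from probability. Repeatedly subtracting a small
constant from a function of bounded logarithmic derivative is the coupling
device of \cite{Yo} and \cite{Zw1}, and our estimates for it are closest to
those in \cite[Section 3]{KKM}. Lalley \cite{La} represented Gibbs states as
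concatenations of independent words; see also \cite{Zw2} and \cite{Ko}. Ney and
Nummelin \cite{NN} obtained analyticity of eigenvalues of Markov additive
processes from a regeneration equation. These works start from a given
invariant or reference measure, or from a Markov chain. Here the subtraction is
carried out on the unnormalized weights, one word at a time and for complex
$\theta$. Hence no measure or eigenfunction has to be found first, and one
construction yields both the measures and the analyticity.
\end{rem}

\section{Stern--Brocot intervals versus words}

Let $\W$ be the set of non-empty finite words over $\N=\{1,2,\ldots\}$. For
$w=a_1\cdots a_k\in\W$ put $|w|:=k$, $\|w\|:=a_1+\cdots+a_k$,
$[w]:=[a_1,\ldots,a_k]=p_k/q_k$ and $q(w):=q_k$. We recall three standard facts
(see \cite[Chapter 3]{EW} or \cite{Kh}). A rational number equals $[w]$ for at
most two words $w$. If the expansion of an irrational $x$ begins with $w$, then
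\begin{equation}\label{eq:approx}
|x-[w]|<q(w)^{-2}.
\end{equation}
Finally,
\[
\begin{pmatrix}q_k&q_{k-1}\\p_k&p_{k-1}\end{pmatrix}
=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}a_k&1\\1&0\end{pmatrix}.
\]
No entry of this product exceeds $q_k$, and $q_k\ge k$. The factors are
symmetric, so their Euclidean operator norms are their largest eigenvalues
$\lambda_{a_i}$, where $\lambda_a:=(a+\sqrt{a^2+4})/2\le a+1$. Therefore
\begin{equation}\label{eq:q}
q(u)q(v)\le q(uv)\le2q(u)q(v),\qquad
|w|\le q(w)\le\prod_{i=1}^k\lambda_{a_i}\le\prod_{i=1}^k(a_i+1).
\end{equation}
Since $1+\sqrt2<\gamma^2$, and $a+1<\gamma^a$ for $a\ge3$, we also have
\begin{equation}\label{eq:gold}
\lambda_1=\gamma,\qquad\lambda_a<\gamma^a\ \text{ for }a\ge2,\qquad
q(w)\le\gamma^{\|w\|}.
\end{equation}
Throughout we write
\[
V_{\theta,s}(w):=q(w)^{-2\theta}e^{-s\|w\|}
\qquad\text{and}\qquad
Z(\theta,s):=\sum_{w\in\W}V_{\theta,s}(w).
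\]

\begin{lem}\label{lem:Z}
The limit $P(\theta)$ exists and is finite for all $\theta\in\R$, and $P$ is
convex and non-increasing. The series $Z(\theta,s)$ converges for $s>P(\theta)$
and diverges for $s<P(\theta)$.
\end{lem}

\begin{proof}
Put $Z_n(\theta):=\sum_{\|w\|=n}q(w)^{-2\theta}$, a sum of $2^{n-1}$ terms. By
\eqref{eq:q} the sequence $4^{-|\theta|}Z_n(\theta)$ is supermultiplicative, and
by \eqref{eq:gold} it grows at most exponentially. Hence
$n^{-1}\log Z_n(\theta)$ has a finite limit. This limit is non-increasing in
$\theta$, convex by H\"older's inequality, and equal to the abscissa of
convergence of $Z(\theta,s)=\sum_nZ_n(\theta)e^{-sn}$. It remains to identify it
with $P(\theta)$.

Label each word by its unordered pair $\{q_k,q_{k-1}\}$. Every word other than
$1$ arises exactly once from a word of digit sum one less, either by appending
the digit $1$ or by increasing the last digit by $1$. These two operations turn
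the label $\{q,q'\}$ into $\{q+q',q\}$ and $\{q+q',q'\}$. The denominators of
the endpoints of Stern--Brocot intervals obey the same rule, and both recursions
start from $\{1,1\}$. So there is a label-preserving bijection $T\mapsto w$ from
$\T_n$ onto $\{w:\|w\|=n+1\}$. Taking mediants preserves the relation
$p'q-pq'=1$ between the endpoints, whence $|T|=1/(q_kq_{k-1})$. As
$q_{k-1}\le q_k\le(a_k+1)q_{k-1}$, we obtain
\[
q(w)^{-2}\le|T|\le(n+2)\,q(w)^{-2}.
\]
Thus $\sum_{T\in\T_n}|T|^\theta$ and $Z_{n+1}(\theta)$ have the same exponential
growth rate.
\end{proof}

\begin{lem}\label{lem:shape}\leavevmode
\begin{enumerate}
\item $P=0$ on $[1,\infty)$ and $P>0$ on $(-\infty,1)$.
\item $P(\theta)+2\theta\log\gamma$ is non-negative on $\R$ and tends to $0$ as
$\theta\to-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{ad (1).} We have $P(1)=0$ because $\T_n$ is a partition, and $P\ge0$
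because $Z_n(\theta)\ge n^{-2\theta}$. By monotonicity, it remains to show
$P(\theta)>0$ for $0<\theta<1$. By \eqref{eq:approx}, the intervals with centre
$[w]$ and radius $q(w)^{-2}$, where $|w|=k$, cover the irrationals in $(0,1)$.
Hence $\sum_{|w|=k}q(w)^{-2}\ge1/2$, and so
$\sum_{|w|=k}(2q(w))^{-2\theta}\ge k^{2-2\theta}/8$. We can therefore choose
first $k$ and then $s>0$ such that
\[
A:=\sum_{|w|=k}(2q(w))^{-2\theta}e^{-s\|w\|}>1.
\]
Since $2q$ is submultiplicative, the words of length $mk$ contribute at least
$A^m$ to $Z(\theta,s)$. So this series diverges, and $P(\theta)\ge s$.

\emph{ad (2).} For the word consisting of $n$ ones, $q(w)$ is a Fibonacci number
comparable to $\gamma^n$. This gives the first claim. For $\varepsilon>0$ and
$\theta<0$, \eqref{eq:q} yields
\[
Z(\theta,\varepsilon-2\theta\log\gamma)\le\sum_{k\ge1}B^k,\qquad\text{where }
B:=\sum_{a\ge1}(\lambda_a\gamma^{-a})^{2|\theta|}e^{-\varepsilon a}.
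\]
By \eqref{eq:gold} and dominated convergence, $B\to e^{-\varepsilon}<1$ as
$\theta\to-\infty$. Hence $P(\theta)\le\varepsilon-2\theta\log\gamma$ for all
sufficiently negative $\theta$.
\end{proof}

\section{A renewal identity for denominators}

In this section we construct the weights $c_\theta$.

\begin{prop}\label{prop:renewal}
Let $M\ge1$, $\delta:=2^{-6M-2}$ and $\rho:=1-\delta^2$. There are functions
$\theta\mapsto c_\theta(w)$, $w\in\W$, holomorphic on the disc $|\theta|<M$ and
positive on $(-M,M)$, such that
\begin{equation}\label{eq:renewal}
\delta\,q(w)^{-2\theta}=\sum_{m\ge1}\
\sum_{\substack{u_1,\ldots,u_m\in\W\\u_1\cdots u_m=w}}
c_\theta(u_1)\cdots c_\theta(u_m).
\end{equation}
Moreover, every $\theta_0\in(-M,M)$ has a complex neighbourhood on which
\begin{equation}\label{eq:decay}
|c_\theta(w)|\le\delta\rho^{|w|-1}\,|q(w)^{-2\theta}|\qquad\text{for all }w\in\W.
\end{equation}
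\end{prop}

\begin{proof}
For $a\in\N$ and $f:[0,1]\to\C$ let
\[
L_af(x):=(a+x)^{-2\theta}f\Bigl(\frac1{a+x}\Bigr),
\]
and put $L_w:=L_{a_k}\cdots L_{a_1}$ for $w=a_1\cdots a_k$. The recursion for the
denominators gives $L_w1(x)=(q_k+q_{k-1}x)^{-2\theta}$, so that
$L_w1(0)=q(w)^{-2\theta}$. We now run the same iteration but remove a constant
after each step. Starting from $f_\emptyset:=1$ for the empty word, define
\[
g_{wa}:=L_af_w,\qquad c_\theta(wa):=\delta\,g_{wa}(0),\qquad
f_{wa}:=g_{wa}-c_\theta(wa).
\]
All of these are holomorphic in $\theta$. For $w\in\W$ we have
$L_ag_w=g_{wa}+c_\theta(w)L_a1$, so induction on $|w|$ gives
\[
L_w1=g_w+\sum_{u,v\in\W,\ uv=w}c_\theta(u)\,L_v1 .
\]
Evaluating at $0$ and multiplying by $\delta$, we get
\[
\delta q(w)^{-2\theta}=c_\theta(w)+\sum_{u,v\in\W,\ uv=w}
c_\theta(u)\,\delta q(v)^{-2\theta},
\]
and \eqref{eq:renewal} follows by iteration.

For a smooth function $f$ without zeros on $[0,1]$, put
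$D(f):=\sup_x(1+x)|f'(x)/f(x)|$. Then $L_af$ has no zeros, and by the chain rule
\[
D(L_af)\le\sup_{x\in[0,1]}\frac{1+x}{a+x}
\Bigl(2|\theta|+\frac{D(f)}{a+x+1}\Bigr)\le2M+\frac{D(f)}2 .
\]
We claim that every $f_w$ is free of zeros and satisfies $D(f_w)\le8M$. This is
clear for the empty word. If it holds for $w$, then $D(g_{wa})\le6M$.
Integrating, we see that $|g_{wa}(0)/g_{wa}(x)|$ lies between $2^{-6M}$ and
$2^{6M}$. So the ratio $R_{wa}(x):=c_\theta(wa)/g_{wa}(x)$ satisfies
\begin{equation}\label{eq:R}
4\delta^2\le|R_{wa}(x)|\le\tfrac14 .
\end{equation}
Hence $f_{wa}=(1-R_{wa})g_{wa}$ has no zeros. Since $f_{wa}'=g_{wa}'$, we also
get $D(f_{wa})\le\frac43D(g_{wa})\le8M$, which proves the claim. For real
$\theta$ the same induction shows that $g_w$, $c_\theta(w)$, $R_w$ and $f_w$ are
positive.

In particular, $0<1-R_w(x)\le1-4\delta^2$ at $\theta=\theta_0$. As functions of
$\theta$, the $R_w(x)$ are holomorphic and bounded by $1/4$ on the disc
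$|\theta|<M$, so they are equicontinuous by Cauchy's estimate. Thus
$|1-R_w(x)|\le\rho$ on a neighbourhood of $\theta_0$ which depends neither on
$w$ nor on $x$. There we have $|f_w|\le\rho|g_w|$ pointwise, and by induction
$|g_w|\le\rho^{|w|-1}|L_w1|$. At $x=0$ this gives \eqref{eq:decay}.
\end{proof}

\section{Analytic properties of $P$}

In this section we prove Theorem \ref{thm:main} (1). In view of Section 2, only
the analyticity on $(-\infty,1)$ and the differentiability at $1$ are left. We
fix an arbitrary $M\ge1$ and keep the notation of Proposition
\ref{prop:renewal}.

\subsection{The renewal equation}

\begin{prop}\label{prop:analytic}
For each $\theta_0\in(-M,1)$, the series
\[
F(\theta,s):=\sum_{w\in\W}c_\theta(w)e^{-s\|w\|}
\]
converges absolutely and uniformly near $(\theta_0,P(\theta_0))$ in $\C^2$, and
$F(\theta_0,P(\theta_0))=1$. The function $P$ is real-analytic on $(-\infty,1)$.
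\end{prop}

\begin{proof}
Put $s_0:=P(\theta_0)$, which is positive by Lemma \ref{lem:shape}. Choose
$N\ge2$ so large that $\rho^N\sum_{a\ge1}(a+1)^{2|\theta_0|}e^{-as_0/2}<1$. By
\eqref{eq:q}, the series $\sum_w\rho^{N|w|}V_{\theta_0,s_0/2}(w)$ is then
bounded by a convergent geometric series. Choose $s_1>s_0$ so close to $s_0$
that
\[
\tfrac1N\cdot\tfrac{s_0}2+\bigl(1-\tfrac1N\bigr)s_1=s_0-\varepsilon
\quad\text{with }\varepsilon>0.
\]
H\"older's inequality and Lemma \ref{lem:Z} give
\[
\sum_w\rho^{|w|}V_{\theta_0,s_0-\varepsilon}(w)\le
\Bigl(\sum_w\rho^{N|w|}V_{\theta_0,s_0/2}(w)\Bigr)^{1/N}
Z(\theta_0,s_1)^{1-1/N}<\infty .
\]
By \eqref{eq:gold} we have $1\le q(w)^2\le e^{\|w\|}$, and hence
$|V_{\theta,s}(w)|\le V_{\theta_0,s_0-\varepsilon}(w)$ whenever
$|\theta-\theta_0|+|s-s_0|\le\varepsilon$. Together with \eqref{eq:decay}, this
proves the convergence. In particular, $F$ is holomorphic near $(\theta_0,s_0)$.

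Multiplying \eqref{eq:renewal} by $e^{-s\|w\|}$ and summing over $w$, we obtain
for real $s$ the identity of positive series
\[
\delta\,Z(\theta_0,s)=\sum_{m\ge1}F(\theta_0,s)^m .
\]
By Lemma \ref{lem:Z}, it follows that $F(\theta_0,s)<1$ for $s>s_0$ and
$F(\theta_0,s)\ge1$ for $s<s_0$. Hence $F(\theta_0,s_0)=1$.

Thus $F(\theta,P(\theta))=1$ throughout $(-M,1)$. Now $P$ is continuous, being
finite and convex, and
$\partial_sF(\theta_0,s_0)=-\sum_w\|w\|c_{\theta_0}(w)e^{-s_0\|w\|}<0$. By the
implicit function theorem, $P$ agrees near $\theta_0$ with a holomorphic
function. As $M$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Independent words and the derivative of $P$}\label{sec:words}

Let $\theta\in(-M,1)$. By Proposition \ref{prop:analytic}, there are independent
random words $u_1,u_2,\ldots$ with
\[
\Prob(u_i=w)=c_\theta(w)e^{-P(\theta)\|w\|},\qquad w\in\W,
\]
and they satisfy $1\le\E|u_1|\le\E\|u_1\|=-\partial_sF(\theta,P(\theta))<\infty$.
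Put $w_m:=u_1\cdots u_m$, and let $\xi$ be the irrational number with digit
sequence $u_1u_2\cdots$. The identity \eqref{eq:renewal} now reads
\begin{equation}\label{eq:hit}
\sum_{m\ge1}\Prob(w_m=w)=\delta\,V_{\theta,P(\theta)}(w).
\end{equation}

\begin{lem}\label{lem:LLN}
Put $\alpha:=-P'(\theta)$, $\alpha^\sharp:=\E\|u_1\|/\E|u_1|$ and
$\alpha^*:=\alpha\,\alpha^\sharp$. Almost surely,
\begin{equation}\label{eq:LLN}
\frac{\|w_m\|}m\to\E\|u_1\|,\qquad\frac{2\log q(w_m)}m\to\alpha\,\E\|u_1\|,
\end{equation}
and $\xi\in\LL_2(\alpha^\sharp)\cap\LL_3(\alpha^*)\subset\LL_1(\alpha)$.
\end{lem}

\begin{proof}
The first limit is given by the strong law of large numbers. For the second we
use the usual exponential moment argument. Given $\varepsilon>0$, let $h\ne0$ be
so close to $0$ that $s:=-\alpha h+\varepsilon|h|$ exceeds
$P(\theta+h)-P(\theta)$. By \eqref{eq:hit} and Lemma \ref{lem:Z},
\[
\E\sum_{m\ge1}V_{h,s}(w_m)=\delta\,Z(\theta+h,P(\theta)+s)<\infty .
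\]
So almost surely $V_{h,s}(w_m)\le1$ for all large $m$, which means that
\[
h\Bigl(\frac{2\log q(w_m)}{\|w_m\|}-\alpha\Bigr)\ge-\varepsilon|h| .
\]
Using one $h$ of each sign and letting $\varepsilon\to0$ along a sequence, we
obtain the second limit.

The strong law also gives $|w_m|/m\to\E|u_1|$. Hence
$n^{-1}\sum_{i\le n}a_i(\xi)\to\alpha^\sharp$ and
$2n^{-1}\log q_n(\xi)\to\alpha^*$ along the sequence $n=|w_m|$. Since
$\sum_{i\le n}a_i(\xi)$ and $q_n(\xi)$ increase with $n$, and
$|w_{m+1}|/|w_m|\to1$, the same holds along all $n$. The inclusion follows by
taking the quotient of these two limits.
\end{proof}

\begin{prop}\label{prop:range}
The function $P$ is differentiable at $1$, and $-P'$ is a decreasing
homeomorphism from $(-\infty,1)$ onto $(0,2\log\gamma)$.
\end{prop}

\begin{proof}
Take $M=1$ and $0<\theta<1$, so that $\delta$ and $\rho$ do not depend on
$\theta$. At most one of the words $w_m$ has length $k$, so \eqref{eq:hit} gives
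$\delta\sum_{|w|=k}V_{\theta,P(\theta)}(w)\le1$. By \eqref{eq:decay} it follows
that $\Prob(|u_1|=k)\le\rho^{k-1}$, and so $\E|u_1|\le(1-\rho)^{-2}$. On the
other hand, a word with the single digit $a$ has weight
$c_\theta(a)=\delta a^{-2\theta}$. Since $P(\theta)\to P(1)=0$, we get
\[
\E\|u_1\|\ge\delta\sum_{a\ge1}\frac{e^{-aP(\theta)}}a\to\infty
\qquad\text{as }\theta\nearrow1 .
\]
Thus $\alpha^\sharp\to\infty$. By \eqref{eq:q} and the inequality of arithmetic
and geometric means, $q_n\le(1+n^{-1}\sum_{i\le n}a_i)^n$. Applying this to
$\xi$ and using Lemma \ref{lem:LLN}, we find
\[
0\le-P'(\theta)=\frac{\alpha^*}{\alpha^\sharp}\le
\frac{2\log(1+\alpha^\sharp)}{\alpha^\sharp}\to0
\qquad\text{as }\theta\nearrow1 .
\]
Hence both one-sided derivatives of $P$ at $1$ are zero.

By convexity and Lemma \ref{lem:shape} (2), $-P'(\theta)\to2\log\gamma$ as
$\theta\to-\infty$. So $-P'$ is non-increasing, analytic and non-constant on
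$(-\infty,1)$. It is therefore strictly decreasing there, with the stated range.
\end{proof}

\section{Multifractal formalism for continued fractions}

In this section we prove Theorem \ref{thm:main} (2). For
$\alpha\in(0,2\log\gamma]$ put
\begin{equation}\label{eq:d}
d(\alpha):=\frac{-\widehat P(-\alpha)}{\alpha}
=\inf_{\theta\in\R}\Bigl(\theta+\frac{P(\theta)}\alpha\Bigr).
\end{equation}
Lemma \ref{lem:shape} (2) shows that $d(2\log\gamma)=0$. As $P\ge0$, it follows
that $d\ge0$. Let $t:(0,2\log\gamma)\to(-\infty,1)$ be the inverse of $-P'$. For
$\alpha<2\log\gamma$, convexity shows that the infimum in \eqref{eq:d} is
attained at $\theta=t(\alpha)$.

\subsection{The lower bound}

We use the mass distribution principle \cite[Chapter 4]{Fa}: if a non-zero
finite Borel measure $\nu$ is concentrated on $X\subset\R$, and
$\nu(J)\le C|J|^\sigma$ for all sufficiently short intervals $J$, then
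$\dim_H(X)\ge\sigma$.

\begin{lem}\label{lem:lower}
Let $\alpha\in(0,2\log\gamma)$, and let $\alpha^\sharp$ and $\alpha^*$ be given
by Lemma \ref{lem:LLN} for $\theta:=t(\alpha)$ and $M:=1+|\theta|$. Then
\[
d(\alpha)\le\dim_H\bigl(\LL_2(\alpha^\sharp)\cap\LL_3(\alpha^*)\bigr)
\le\tau(\alpha).
\]
\end{lem}

\begin{proof}
Write $X:=\LL_2(\alpha^\sharp)\cap\LL_3(\alpha^*)$. The second inequality holds
since $X\subset\LL_1(\alpha)$. For the first, put
$d:=d(\alpha)=\theta+P(\theta)/\alpha$ and $r_m:=\exp(-m\alpha\E\|u_1\|)$. Fix
$\varepsilon\in(0,1)$, and let $G_m$ be the set of words $w$ with
\[
r_m^{1+\varepsilon}\le q(w)^{-2}\le r_m^{1-\varepsilon}
\qquad\text{and}\qquad
V_{\theta,P(\theta)}(w)\le r_m^{d-\varepsilon}.
\]
By \eqref{eq:LLN}, almost surely $w_m\in G_m$ for all large $m$. So for some
$m_0$ the event
\[
\Omega:=\{\xi\in X\text{ and }w_m\in G_m\text{ for all }m\ge m_0\}
\]
has positive probability. The measure
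$\nu(\,\cdot\,):=\Prob(\Omega\cap\{\xi\in\cdot\,\})$ is non-zero and
concentrated on $X$.

Let $J$ be an interval with $r_{m+1}<|J|\le r_m$ for some $m\ge m_0$. If
$\Omega$ occurs and $\xi\in J$, then by \eqref{eq:approx} the fraction $[w_m]$
lies in the interval $J'$ of length $3r_m^{1-\varepsilon}$ concentric with $J$.
Distinct fractions $[v],[w]$ with $v,w\in G_m$ differ by at least
$1/(q(v)q(w))\ge r_m^{1+\varepsilon}$, and each fraction comes from at most two
words. Hence at most $8r_m^{-2\varepsilon}$ words $w\in G_m$ have $[w]\in J'$.
For each of them, \eqref{eq:hit} gives $\Prob(w_m=w)\le r_m^{d-\varepsilon}$.
Since $r_{m+1}/r_m$ is constant, we conclude that
\[
\nu(J)\le8r_m^{d-3\varepsilon}\le C|J|^{d-3\varepsilon},
\]
with $C$ independent of $J$. Thus $\dim_H(X)\ge d-3\varepsilon$, and we let
$\varepsilon\to0$.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
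If $\alpha\in(0,2\log\gamma]$, then $\tau(\alpha)\le d(\alpha)$.
\end{lem}

\begin{proof}
Let $\sigma>d(\alpha)$, so that $\sigma>0$. By \eqref{eq:d} there are $\theta$
and $s$ with $P(\theta)<s<(\sigma-\theta)\alpha$. If $x\in\LL_1(\alpha)$, then
all sufficiently long initial words $w$ of $x$ satisfy
$2(\sigma-\theta)\log q(w)\ge s\|w\|$, that is,
\[
q(w)^{-2\sigma}\le V_{\theta,s}(w).
\]
Given $n$, take for each word $w$ with this property and with $|w|\ge n$ the
interval with centre $[w]$ and radius $q(w)^{-2}\le n^{-2}$. By
\eqref{eq:approx} these intervals cover $\LL_1(\alpha)$. The $\sigma$-th powers
of their lengths add up to at most $2^\sigma Z(\theta,s)$, which is finite and
independent of $n$. Hence $\tau(\alpha)\le\sigma$.
\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} prove both dimension formulae of the
theorem on $(0,2\log\gamma)$. For $\alpha,\beta$ in this interval, inserting
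each of the minimizers $t(\alpha)$, $t(\beta)$ into the infimum \eqref{eq:d} for
the other point gives
\[
P(t(\beta))\Bigl(\frac1\beta-\frac1\alpha\Bigr)\le\tau(\beta)-\tau(\alpha)\le
P(t(\alpha))\Bigl(\frac1\beta-\frac1\alpha\Bigr).
\]
Since $P\circ t$ is continuous and positive, $\tau$ is differentiable on
$(0,2\log\gamma)$, with
\begin{equation}\label{eq:tau'}
\tau'(\alpha)=-P(t(\alpha))/\alpha^2<0 .
\end{equation}

\subsection{Discussion of the boundary points}

\emph{The case $\alpha=0$.} By \eqref{eq:LK}, the subset
$\LL_2(\infty)\cap\LL_3(\chi)$ of $\LL_1(0)$ has full Lebesgue measure, so both
sets have dimension $1$. Also, $-\widehat P(0)=\inf P=0=0\cdot\tau(0)$. For
$0<\alpha<2\log\gamma$ we have $t(\alpha)\le d(\alpha)\le1$, because $P\ge0$ and
$P(1)=0$. Since $t(\alpha)\to1$ as $\alpha\searrow0$, it follows that
$\tau(\alpha)=d(\alpha)\to1=\tau(0)$.

\smallskip
\emph{The case $\alpha=2\log\gamma$.} Put $\alpha^\sharp:=1$ and
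$\alpha^*:=2\log\gamma$. Then
\[
[1,1,1,\ldots]\in\LL_2(\alpha^\sharp)\cap\LL_3(\alpha^*)\subset\LL_1(2\log\gamma),
\]
and by Lemma \ref{lem:upper} both sets have dimension $0=d(2\log\gamma)$. The
function $d$ is non-negative and, as an infimum of continuous functions, upper
semicontinuous. Hence $\tau(\alpha)=d(\alpha)\to0$ as
$\alpha\nearrow2\log\gamma$. In this limit $t(\alpha)\to-\infty$, so
$P(t(\alpha))\to\infty$ by Lemma \ref{lem:shape} (2), and \eqref{eq:tau'} gives
$\tau'(\alpha)\to-\infty$.

\smallskip
Thus $\tau$ is continuous on $[0,2\log\gamma]$, and by \eqref{eq:tau'} it is
strictly decreasing there. Finally, $1\le q(w)\le\gamma^{\|w\|}$ shows that
$\LL_1(\alpha)$ is empty for $\alpha\notin[0,2\log\gamma]$. The proof of Theorem
\ref{thm:main} is complete.\qed

\end{document}
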